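\documentclass{amsart}
\usepackage{amssymb}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\CL{\mathrm{Cl}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\Frob{\mathrm{Frob}}
\newcommand\bp{\mathbf{p}}
\newcommand\PP{\mathcal{P}}
\newcommand\DD{\mathcal{D}}
\newcommand\BB{\mathcal{B}}
\newcommand\XX{\mathcal{X}}
\newcommand\EE{\mathcal{E}}
\newcommand\LL{\mathcal{L}}
\newcommand\ve{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title[The $8$-rank in thin families]{The Cohen--Lenstra law for the $8$-rank in thin families of quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the distribution of the $8$-rank of the narrow class group of $\QQ(\sqrt{dpq})$, where $d\in\{-4,-8,8\}$ and $p,q$ vary over primes. This proves conjectures of Milovic. The error term saves any power of $\log X$ when $d<0$, and there is a secondary term when $d=8$. More generally, we prove the Cohen--Lenstra law for the $8$-rank, given the $4$-rank, for quadratic fields with exactly $t$ ramified primes. Here $t$ may be fixed, or may grow subject to $t\ll\log\log X$. For arbitrary $d$ we find the limiting law and decide when it is that of Cohen and Lenstra.
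\end{abstract}

\maketitle

\section{Introduction}
In \cite{Mil}, Milovic investigated the narrow class groups of the fields $\QQ(\sqrt{dpq})$, where $d\in\{-4,-8,8\}$ and $p\equiv q\equiv1\bmod4$ are distinct primes with $pq\le X$. Among the groups of $4$-rank $2$ in this family, he showed that those with an element of order $8$ have lower density at least $1/4$ if $d<0$ and at least $1/8$ if $d=8$. He conjectured that the true densities are $5/8$ and $11/32$. We prove these conjectures, and we show that they are instances of a law that holds for any number of prime parameters.

For a fundamental discriminant $D$, let $\CL(D)$ be the narrow class group of $\QQ(\sqrt D)$, and put $r_{2^k}(D)=\dim_{\FF_2}2^{k-1}\CL(D)/2^k\CL(D)$. Set $e(D)=0$ if $D<0$ and $e(D)=1$ if $D>0$. Let $P_e(n,s)$ be the proportion of $n\times(n+e)$ matrices over $\FF_2$ that have rank $n-s$. According to the heuristics of Cohen and Lenstra \cite{CL}, as extended by Gerth \cite{G2}, this is the probability that $r_8=s$ given that $r_4=n$. For $s=0,1,2$ we have
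$$
P_0(2,s)=\tfrac38,\ \tfrac9{16},\ \tfrac1{16}\qquad\text{and}\qquad P_1(2,s)=\tfrac{21}{32},\ \tfrac{21}{64},\ \tfrac1{64}.
$$

The distribution of the $4$-rank was found by Gerth \cite{G1} for a fixed number of ramified primes, and by Fouvry and Kl\"uners \cite{FK} for all quadratic fields. Results on the $8$-rank are of three kinds. First, when only one prime varies, $r_8$ is determined by a Frobenius condition \cite{Ste1,Cor,Ste2}; see \cite{Mor,Lu} for special families. Second, Smith \cite{Sm1,Sm2} treated the family of all imaginary quadratic fields, at first under the Grand Riemann Hypothesis and then unconditionally and for all higher ranks. Chan, Koymans, Milovic and Pagano \cite{CKMP} adapted his method to the $8$-rank in the negative Pell family. These arguments need the number of prime factors to tend to infinity. Third, there are results for particular thin families. Besides \cite{Mil}, the closest is that of Jung and Yue \cite{JY}, who gave explicit criteria for the $8$-ranks of $\QQ(\sqrt{-pq})$ and $\QQ(\sqrt{-2pq})$ and computed densities from them. The main terms for $d<0$ below should be compared with theirs.

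A prime $p\equiv1\bmod8$ can be written as $x^2+8y^2$. We put
$$
\ve(p)=(-1)^y,\qquad \kappa=\sum_{p\equiv1\bmod 8}\frac{\ve(p)}p.
$$

\begin{theorem}\label{T1}
Let $d\in\{-4,-8,8\}$. Let $S_d(X)$ be the number of pairs of primes $p<q$ with $p\equiv q\equiv1\bmod4$, $pq\le X$ and $r_4(dpq)=2$. Let $S_{d,s}(X)$ count those among them with $r_8(dpq)=s$.
\begin{enumerate}
\item[(i)] If $d<0$, then for every $A>0$,
$$S_{d,s}(X)=P_0(2,s)S_d(X)+O_A\big(X(\log X)^{-A}\big).$$
\item[(ii)] With $(\gamma_0,\gamma_1,\gamma_2)=(2,-3,1)$, we have
$$S_{8,s}(X)=P_1(2,s)S_8(X)+\frac{\gamma_s\kappa}{512}\frac X{\log X}+O\Big(\frac X{(\log X)^2}\Big).$$
Moreover, $\kappa<0$.
\end{enumerate}
\end{theorem}

Since $S_d(X)=X(\log\log X+O(1))/(32\log X)$, the proportion of groups with an element of order $8$ is $5/8+O_A((\log X)^{-A})$ when $d<0$. When $d=8$, it is
$$
\frac{11}{32}-\frac{\kappa}{8\log\log X}+O\big((\log\log X)^{-2}\big).
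$$

We now allow any number of primes. Let $d$ be $1$ or a fundamental discriminant, and write $p^*=(-1)^{(p-1)/2}p$. Let $\PP_t(X)$ be the set of tuples $\bp=(p_1,\dots,p_t)$ of primes not dividing $2d$ with $p_1<\dots<p_t$ and $p_1\cdots p_t\le X$. Let $\DD_t(X)$ be the corresponding set of discriminants $D=dp_1^*\cdots p_t^*$.

\begin{theorem}\label{T2}
Suppose that at most one prime factor of $d$ is not $3\bmod4$. Fix $e\in\{0,1\}$ and $n\ge s\ge0$. Let $\DD$ be the set of $D\in\DD_t(X)$ with $e(D)=e$ and $r_4(D)=n$, and put
$$
R_t(X)=\#\{D\in\DD:r_8(D)=s\}-P_e(n,s)\,\#\DD .
$$
\begin{enumerate}
\item[(i)] For fixed $t\ge1$, we have $R_t(X)\ll\#\DD_t(X)/\log\log X$.
\item[(ii)] For every $A>0$, we have $R_t(X)=o(\#\DD_t(X))$ as $X\to\infty$, uniformly for $1\le t\le A\log\log X$.
\end{enumerate}
\end{theorem}

The choices $d\in\{1,-4,\pm8\}$ cover all quadratic fields with a given number of ramified primes. For fixed $t$, every pair $(e,n)$ that occurs does so with positive density, so (i) gives the conditional law of $r_8$. Its error term is best possible, by Theorem~\ref{T1}(ii). Summing (ii) over $t$ recovers the known conditional law in the full family. Some hypothesis on $d$ is needed; Theorem~\ref{T3} gives the limiting law for every $d$.

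The proofs rest on the $\FF_2$-valued pairing whose rank is $r_4-r_8$. The formula for its change when one prime is replaced comes from R\'edei reciprocity, as in \cite{Cor,Sm1,Ste2}. Smith's genericity condition \cite{Sm1} ensures that the entries then vary independently, but it fails in Milovic's families. We show that the only combinations of entries that do not oscillate with the largest prime are the alternating ones. We then show that each of these oscillates with a smaller prime, unless it depends on $d$ alone. The distinction between alternating and non-alternating combinations appears for Selmer groups in \cite[\S3]{Sm1}, and the role of $-1$ in the alternating case appears in \cite[\S2]{CKMP}.

The analytic input is a large sieve for Artin characters of $2$-groups. Smith suggested in \cite{Sm1} that such a sieve could replace the Riemann Hypothesis. We prove the version we need by the duality method of Duke and Kowalski \cite{DK}; much more general estimates are in \cite{TZ,LTZ}. Our implied constants are ineffective. We prove nothing about the $16$-rank, so the prediction for the whole $2$-part in these families is not settled here.

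\section{Algebraic Criteria for the $8$-rank}
\subsection{Preliminaries}
Nonzero rational numbers are taken modulo squares throughout this section. For such a class $a$, let $\chi_a:G_\QQ\to\FF_2$ be the character of $\QQ(\sqrt a)$, and let $\Delta(a)$ be its discriminant, with $\Delta(1)=1$. We write $a\perp b$ if the Hilbert symbol $(a,b)_v$ is trivial at every place $v$. A triple $(a,b,c)$ is \emph{admissible} if its entries are pairwise orthogonal in this sense and $\gcd(\Delta(a),\Delta(b),\Delta(c))=1$. It then has a R\'edei symbol $[a,b,c]\in\FF_2$. We use three facts from \cite[Theorem 1.1 and \S\S3, 4, 7]{Ste2}.

\smallskip
(R1) The symbol is symmetric in its three entries and additive in each of them. If two admissible triples differ in one entry, multiplying these entries gives an admissible triple.

\smallskip
(R2) Let $a,b\ne1$ and $a\perp b$, and put $k=\QQ(\sqrt a,\sqrt b)$. There is a quadratic extension $F_{a,b}$ of $k$, Galois over $\QQ$ and unramified at the primes not dividing $2ab$, with the following properties. It is cyclic of degree $4$ over $\QQ(\sqrt{ab})$, and it is dihedral over $\QQ$ if $a\neq b$. Thus the homomorphism $\phi_{a,b}:G_k\to\Gal(F_{a,b}/k)=\FF_2$ is invariant under conjugation by $G_\QQ$, and
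\begin{equation}\label{square}
\phi_{a,b}(\sigma^2)=\chi_a(\sigma)\chi_b(\sigma)\qquad(\sigma\in G_\QQ).
\end{equation}
If $(a,b,c)$ is admissible and $c>0$ is squarefree and prime to $2ab$, then the primes dividing $c$ split completely in $k$, and $[a,b,c]=\sum_{p\mid c}\phi_{a,b}(\Frob_p)$.

\smallskip
For the third fact, let $D$ be a fundamental discriminant. Let $V$ be the group of products $a$ of prime discriminants of $D$ such that, for each prime $\ell\mid D$, one of $a$ and $Da$ is a square in $\QQ_\ell$. The product formula gives $a\perp Da$, so one of $a$ and $Da$ is also positive. Let $W$ be the group of squarefree divisors $b$ of $D$, of either sign, with $b\perp D$.

For $a\in V$ and $b\in W$ we have $(a,b)_v=(Da,b)_v=1$ at all $v\mid D\infty$, and hence at all $v$. Since $\Delta(a)$ and $\Delta(Da)$ are coprime, we may define
$$
B_D(a,b)=[a,Da,b].
$$

(R3) We have $\dim V=r_4+1$ and $\dim W=r_4+1+e(D)$. The map $B_D$ is bilinear of rank $r_4-r_8$, and $B_D(D,\cdot)=B_D(\cdot,-D)=0$.

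\smallskip
For $b>0$, the symbol $B_D(a,b)$ is the value at the ambiguous ideal of norm $b$ of a class group character whose square is $\chi_a$. The relation $B_D(\cdot,-D)=0$ says that the class of $(\sqrt D)$ is the Frobenius at infinity.

If $a\in V\cap W$, then $a\perp-D$ and $a\perp D$, so $a\perp-1$. Thus $a$ is positive and has no prime factor that is $3\bmod4$. For $a,b\in V\cap W$, (R1) gives
\begin{equation}\label{alt}
B_D(a,b)+B_D(b,a)=[a,b,Da]+[a,b,Db]=[a,b,ab].
\end{equation}

\subsection{Families with $t$ parameters}
Let $d$ be $1$ or any fundamental discriminant. Let $\bp=(p_1,\dots,p_t)$ be a tuple of distinct primes not dividing $2d$. Put $D=dp_1^*\cdots p_t^*$ and $B_\bp=B_D$. Let $G_0$ be the group generated by $-1$, $2$ and the primes dividing $d$, and let $G_j=G_0\times\langle p_1,\dots,p_j\rangle$. We identify these groups for different tuples by matching the $i$-th primes.

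The \emph{type} of $p_j$ is the homomorphism
$$\tau_j:G_{j-1}\to\FF_2,\qquad x\mapsto\chi_x(\Frob_{p_j}),$$
and the type of $\bp$ is $\tau=(\tau_1,\dots,\tau_t)$. By Dirichlet's theorem, every type occurs. By quadratic reciprocity, $\tau$ determines the element $D$ of $G_t$ and the subgroups $V$ and $W$. Hence it determines $e=e(D)$ and $n=r_4(D)$.

Fix $\tau$, and put $V'=V\cap G_{t-1}$ and $W'=W\cap G_{t-1}$. Then $V=V'\times\langle D\rangle$ and $W=W'\times\langle-D\rangle$. So $V'$ and $W'$ have dimensions $n$ and $n+e$, and $B_\bp$ has rank $n-r_8(D)$ on $V'\times W'$. We regard $B_\bp$ as a linear form on $V'\otimes W'$.

For $0\le j<t$, let $U_j=V\cap W\cap G_j$, and let $\Lambda_j$ be the span of the tensors $a\otimes b+b\otimes a$ with $a,b\in U_j$. Put $\Lambda_t=V'\otimes W'$, so that
$$\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_t.$$
The \emph{level} of $c\in\Lambda_t$ is the least $j$ with $c\in\Lambda_j$. By \eqref{alt}, if $c\in\Lambda_j$ and $\bp$ has type $\tau$, then $B_\bp(c)$ depends only on $p_1,\dots,p_j$.

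\subsection{Changing one prime}
\begin{lemma}\label{change}
Let $\bp$ and $\bp'$ have type $\tau$ and differ only in their $j$-th entries $p$ and $p'$. If $a\in V$ and $b\in W$ do not involve the $j$-th prime, then
$$B_\bp(a,b)+B_{\bp'}(a,b)=[a,b,pp'].$$
\end{lemma}
\begin{proof}
Since $p\equiv p'\bmod8$, the two discriminants satisfy $DD'=pp'$ modulo squares. By (R1), $[a,Da,b]+[a,D'a,b]=[a,pp',b]=[a,b,pp']$.
\end{proof}

For integers $m\ge1$ and $N\ge2$, let $\XX(m,N)$ be the set of nontrivial irreducible characters of $G_\QQ$ that factor through a Galois $2$-extension of $\QQ$ of degree at most $N$, unramified at the primes not dividing $2dm$. We call a function $f$ on the primes $p\nmid2dm$ \emph{$(m,N)$-oscillating} if
$$
f(p)=\sum_{\chi\in\XX(m,N)}u_\chi\,\chi(\Frob_p)\qquad\text{with}\qquad\sum_\chi|u_\chi|\le N.
$$
A class function on such an extension that has mean zero and is bounded by $1$ is oscillating. So is any average of oscillating functions.

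For $m=p_1\cdots p_{j-1}$, the indicator function of the primes of type $\tau_j$ is
\begin{equation}\label{indicator}
\frac1{\#G_{j-1}}\sum_{x\in G_{j-1}}(-1)^{\tau_j(x)+\chi_x(\Frob_p)}.
\end{equation}
This is $1/\#G_{j-1}$ plus an $(m,2)$-oscillating function.

\begin{prop}\label{algebra}
Let $c\in\Lambda_t$ have level $j\ge1$. Fix $p_1,\dots,p_{j-1}$ of types $\tau_1,\dots,\tau_{j-1}$, with product $m$. If $p$ has type $\tau_j$, put $f(p)=(-1)^{B_\bp(c)}$, where $\bp$ is any tuple of type $\tau$ beginning with $p_1,\dots,p_{j-1},p$. Otherwise put $f(p)=0$. Then $f$ is $(m,2\cdot8^n)$-oscillating.
\end{prop}
\begin{proof}
We first find at most $n$ pairs $(a_i,b_i)$ of nontrivial elements of $G_{j-1}$ such that
\begin{equation}\label{diff}
B_\bp(c)+B_{\bp'}(c)=\sum_i[a_i,b_i,pp']
\end{equation}
for any two primes $p\neq p'$ of type $\tau_j$, and such that the function $Q=\sum_i\chi_{a_i}\chi_{b_i}$ on $G_\QQ$ is not identically zero.

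Suppose that $j=t$. Write $c=\sum_ia_i\otimes b_i$ with at most $n$ nonzero terms. Then \eqref{diff} follows from Lemma~\ref{change}. If $Q$ vanished, then $c$ would be an alternating bilinear form on the dual of $G_{t-1}$. In particular it would be symmetric, and so would lie in
$$(V'\otimes W')\cap(W'\otimes V')=U_{t-1}\otimes U_{t-1}.$$
The alternating tensors in this space form $\Lambda_{t-1}$. This contradicts $j=t$.

Suppose that $j<t$. Then $U_j=U_{j-1}\times\langle a\rangle$ for some $a$ involving the $j$-th prime, and
$$c=a\otimes b+b\otimes a+c',\qquad 1\ne b\in U_{j-1},\quad c'\in\Lambda_{j-1}.$$
The value $B_\bp(c')$ does not depend on $p_j$. By Dirichlet's theorem, we may choose the same later primes $p_{j+1},\dots,p_t$ for $p$ and for $p'$. By (R3),
$$B_\bp(a,b)+B_\bp(b,a)=B_\bp(Da,b)+B_\bp(b,-Da),$$
and $Da$ does not involve the $j$-th prime. So Lemma~\ref{change} and (R1) give
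$$
B_\bp(c)+B_{\bp'}(c)=[Da,b,pp']+[b,-Da,pp']=[-1,b,pp'].
$$
We take the single pair $(-1,b)$. Then $Q=\chi_{-1}\chi_b$ is nonzero because $b\ne1$.

Now let $L$ be the compositum of the fields $F_{a_i,b_i}$, a $2$-extension of degree at most $8^n$. Put $h(\sigma)=(-1)^{\sum_i\phi_{a_i,b_i}(\sigma)}$ if $\sigma$ fixes all $\sqrt{a_i}$ and $\sqrt{b_i}$, and $h(\sigma)=0$ otherwise. This is a class function on $\Gal(L/\QQ)$. By \eqref{diff} and (R2), $f(p)$ is the product of $h(\Frob_p)$, the function \eqref{indicator}, and a fixed sign.

Choose $\sigma_0$ with $Q(\sigma_0)=1$. By \eqref{square}, $h(\sigma_0^2\sigma)=-h(\sigma)$ for all $\sigma$, whereas $\chi_x(\sigma_0^2\sigma)=\chi_x(\sigma)$ for all $x$. Therefore each $(-1)^{\chi_x}h$ has mean zero on $\Gal(L(\sqrt x)/\QQ)$. Up to signs, $f$ is an average of these functions.
\end{proof}

\section{Strategy for the Proofs of the Main Theorems}
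Fix $d$, $t$ and a type $\tau$, and let $\PP_\tau(X)$ be the set of tuples of type $\tau$ in $\PP_t(X)$. Let $\BB_\tau$ be the set of bilinear maps $\beta:V'\times W'\to\FF_2$ such that
$$
\beta(a,b)+\beta(b,a)=[a,b,ab]\qquad\text{for all }a,b\in U_0.
$$
By \eqref{alt}, $B_\bp\in\BB_\tau$. The next theorem says that this is the only constraint on $B_\bp$.

\begin{theorem}\label{T3}
Let $d$ be $1$ or any fundamental discriminant, and fix $t\ge1$ and $\tau$. Then
$$\#\PP_\tau(X)\sim\Big(\prod_{j<t}\#G_j\Big)^{-1}\frac{X(\log\log X)^{t-1}}{(t-1)!\log X},$$
and for every $\beta\in\BB_\tau$,
$$
\frac{\#\{\bp\in\PP_\tau(X):B_\bp=\beta\}}{\#\PP_\tau(X)}=\frac1{\#\BB_\tau}+O\Big(\frac1{\log\log X}\Big).
$$
If $\Lambda_{t-1}=\Lambda_0$, the error term is $O_A((\log X)^{-A})$ for every $A$. The limiting law of $r_8$ on $\PP_\tau(X)$ is $P_e(n,\cdot)$ if and only if $\dim U_0\le1$.
\end{theorem}

For example, if $d=8\cdot17$ and every $\tau_j$ is trivial, then $U_0=\langle2,17\rangle$. So the Cohen--Lenstra law fails for this type, for every $t$.

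The analytic input is the following estimate, which is proved in Section~\ref{sieve}. Put
$$
\EE(m,Y)=\max_{\chi\in\XX(m,N)}\ \max_{I\subset(Y,2Y]}\Big|\sum_{p\in I,\ p\nmid2dm}\chi(\Frob_p)\Big|,
$$
where $I$ runs over intervals.

\begin{prop}\label{large}
Fix $d$, $N$, $C$ and $A$. For $Y\ge2$,
$$\sum_{m\le Y^C}\frac{\EE(m,Y)}m\ll\frac Y{(\log Y)^A}.$$
\end{prop}

\subsection{Summing under a hyperbola}
\begin{prop}\label{hyper}
Fix $d$, $t$, $N$, $A$ and constants $\mu_1,\dots,\mu_t\in[-1,1]$. For each $j\le t$ and each $p_1<\dots<p_{j-1}$, let $f_j=f_j(\,\cdot\,;p_1,\dots,p_{j-1})$ be a function bounded by $1$ such that $f_j-\mu_j$ is $(p_1\cdots p_{j-1},N)$-oscillating. Then
\begin{equation}\label{top}
\sum_{\bp\in\PP_t(X)}\prod_{j\le t}f_j(p_j)=\mu_t\sum_{\bp\in\PP_t(X)}\prod_{j<t}f_j(p_j)+O\Big(\frac X{(\log X)^A}\Big).
\end{equation}
If $t\ge2$, the left side also equals
\begin{equation}\label{all}
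\mu_1\cdots\mu_t\,\#\PP_t(X)+O\Big(\frac{X(\log\log X)^{t-2}}{\log X}\Big).
\end{equation}
\end{prop}
\begin{proof}
We replace $f_t,f_{t-1},\dots,f_1$ by $\mu_t,\mu_{t-1},\dots,\mu_1$, one at a time. The error made at step $j$ is at most the absolute value of
$$
E_j=\sum_{\bp\in\PP_t(X)}f_1(p_1)\cdots f_{j-1}(p_{j-1})\big(f_j(p_j)-\mu_j\big).
$$
Split this sum according to $p_j\in(Y,2Y]$, with $Y=2,4,8,\dots$, and put $m=p_1\cdots p_{j-1}\le Y^{2t}$. Once the other primes are fixed, $p_j$ ranges over an interval. So the sum over $p_j$ is at most $N\EE(m,Y)$ in absolute value.

Let $j=t$. The tuples with $Y<X^{1/(2t)}$ contribute $O(X^{1/2})$. For each larger $Y$ we have $m\le X/Y$, so by Proposition~\ref{large} the contribution is
$$
\ll\frac XY\sum_{m\le Y^{2t}}\frac{\EE(m,Y)}m\ll\frac X{(\log X)^{A+1}}.
$$
Summing over $Y$ proves \eqref{top}.

Let $j<t$. The product $p_{j+1}\cdots p_t$ lies in $(Y,x]$, where $x=X/(mY)$. If this range is nonempty, then $X=mYx\le(2x)^{j+1}$, so $\log x\gg\log X$. By Landau's theorem, there are $O(x(\log\log X)^{t-j-1}/\log X)$ choices for these primes. Hence
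$$
E_j\ll\frac{X(\log\log X)^{t-2}}{\log X}\sum_Y\frac1Y\sum_{m\le Y^{2t}}\frac{\EE(m,Y)}m .
$$
By Proposition~\ref{large} with $A=2$, the sum over $Y$ is bounded. This proves \eqref{all}.
\end{proof}

\subsection{Proofs of Theorem \ref{T3} and Theorem \ref{T2}(i)}
Take each $f_j$ in Proposition~\ref{hyper} to be the function \eqref{indicator}. Together with Landau's asymptotic formula for $\#\PP_t(X)$, this gives the formula for $\#\PP_\tau(X)$.

For $c\in\Lambda_t$, put $\Sigma(c)=\sum_{\bp\in\PP_\tau(X)}(-1)^{B_\bp(c)}$. Suppose that $c$ has level $j\ge1$. Keep $f_i$ as above for $i\ne j$. Let $f_j$ be the function of Proposition~\ref{algebra}, or zero if the earlier primes have the wrong types. Then $\mu_j=0$, and Proposition~\ref{hyper} gives
\begin{equation}\label{osc}
\Sigma(c)\ll\begin{cases}X(\log X)^{-A}&\text{if }j=t,\\ X(\log\log X)^{t-2}/\log X&\text{if }1\le j<t.\end{cases}
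\end{equation}
By orthogonality,
\begin{equation}\label{fourier}
\#\{\bp\in\PP_\tau(X):B_\bp=\beta\}=\frac1{\#\Lambda_t}\sum_{c\in\Lambda_t}(-1)^{\beta(c)}\Sigma(c).
\end{equation}
If $\beta\in\BB_\tau$, each $c\in\Lambda_0$ contributes $\#\PP_\tau(X)$ to the sum. Since $\#\BB_\tau=\#\Lambda_t/\#\Lambda_0$, both error estimates follow from \eqref{osc}.

If $\dim U_0\le1$, then $\BB_\tau$ consists of all bilinear maps, and the law of $r_8$ is $P_e(n,\cdot)$. Suppose instead that $u=\dim U_0\ge2$. The number of planes in the left kernel of $\beta$ depends only on the rank of $\beta$. It therefore suffices to show that its mean over $\BB_\tau$ differs from its mean over all bilinear maps.

For a plane $\Pi\subset V'$, the proportion of $\beta\in\BB_\tau$ that vanish on $\Pi\otimes W'$ is
$$
4^{-n-e}\sum_{c\in\Lambda_0\cap(\Pi\otimes W')}(-1)^{B_\bp(c)},
$$
where $\bp$ is any tuple of type $\tau$. An alternating tensor in $\Pi\otimes W'$ lies in $\Pi\otimes\Pi$. So the sum has one term with $c\neq0$ if $\Pi\subset U_0$, and none otherwise. The two means thus differ by $4^{-n-e}$ times a sum of signs, one for each plane in $U_0$. The number of these planes is $(2^u-1)(2^{u-1}-1)/3$, which is odd, so the difference is nonzero. This proves Theorem~\ref{T3}.

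Every element of $U_0$ is a product of prime factors of $d$ that are not $3\bmod4$. Under the hypothesis of Theorem~\ref{T2}, we therefore have $\dim U_0\le1$ for every type. Summing over the finitely many types with given $e$ and $n$ proves Theorem~\ref{T2}(i). \qed

\section{Proof of Proposition \ref{large}}\label{sieve}
We may assume that $Y$ is large. Let $\XX$ be the union of the sets $\XX(m,N)$ for $m\le Y^C$. For $\chi\in\XX$, let $K_\chi$ be the field cut out by $\chi$, and let $r(\chi)$ be the product of the primes not dividing $2d$ that ramify in $K_\chi$. The discriminant of $K_\chi$ is $O(r(\chi)^N)$, and $r(\chi)\mid m$ whenever $\chi\in\XX(m,N)$.

Define a completely multiplicative function $\lambda_\chi$ by setting $\lambda_\chi(p)=\chi(\Frob_p)$ if $p>4N^2$ is unramified in $K_\chi$, and $\lambda_\chi(p)=0$ otherwise. Note that $|\lambda_\chi(p)|^2\le N$. Put $T=(\log Y)^{A+1}$. We call $\chi\in\XX$ \emph{exceptional} if
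$$\Big|\sum_{p\in I}\lambda_\chi(p)\Big|>\frac YT\quad\text{for some interval }I\subset(Y,2Y].$$

\begin{lemma}\label{few}
There are $O((\log Y)^{A_1})$ exceptional characters, for some constant $A_1$.
\end{lemma}
\begin{proof}
Let $\chi\ne\chi'$ be in $\XX$. Then $\chi\overline{\chi'}$ is a character of a $2$-group and has no trivial constituent. Since $2$-groups are monomial, $L(s,\chi\overline{\chi'})$ is a product of at most $N$ Hecke $L$-functions of nontrivial characters. These have bounded degree and conductor $Y^{O(1)}$. So the product is entire, and by the convexity bound it is $O\big((Y(2+|s|))^{O(1)}\big)$ for $\Re s\ge3/4$.

In this half-plane its Euler factors agree with those of $\sum_\nu\lambda_\chi(\nu)\overline{\lambda_{\chi'}(\nu)}\nu^{-s}$ up to factors $1+O(p^{-3/2})$. The only exceptions are the $O(\log Y)$ primes that are ramified or at most $4N^2$, where the Euler factor of the second series is $1$. The second series is therefore $L(s,\chi\overline{\chi'})$ times a function that is holomorphic and $O(Y^{O(1)})$ for $\Re s\ge3/4$. Mellin inversion and a shift of the contour to $\Re s=3/4$ give, for $Z\ge Y$,
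\begin{equation}\label{off}
\sum_\nu\lambda_\chi(\nu)\overline{\lambda_{\chi'}(\nu)}e^{-\nu/Z}\ll Y^{C_1}Z^{3/4},
\end{equation}
where $C_1$ is a fixed positive integer. Also, with $\sigma=1+1/\log Z$,
\begin{equation}\label{diag}
\sum_\nu|\lambda_\chi(\nu)|^2e^{-\nu/Z}\le Z^\sigma\prod_{p>4N^2}(1-Np^{-\sigma})^{-1}\ll Z(\log Z)^N.
\end{equation}

Round the endpoints of $I$ to a grid of spacing $Y/(8NT)$. This shows that each exceptional $\chi$ satisfies $|\sum_{p\in J}\lambda_\chi(p)|\ge Y/(2T)$ for one of $O(T^2)$ fixed intervals $J\subset(Y,2Y]$. Fix $J$, and let $\chi_1,\dots,\chi_R$ be the characters in $\XX$ with this property.

Put $k=4C_1+4$ and $Z=(2Y)^k$. Let $b_\nu\le k!$ be the number of ways to write $\nu$ as an ordered product of $k$ primes in $J$. For suitable complex numbers $\xi_i$ of modulus $1$,
$$
R\Big(\frac Y{2T}\Big)^k\le\sum_{i\le R}\Big|\sum_{p\in J}\lambda_{\chi_i}(p)\Big|^k=\sum_{\nu\le Z}b_\nu\sum_{i\le R}\xi_i\lambda_{\chi_i}(\nu).
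$$
Apply the Cauchy--Schwarz inequality, insert the weight $e^{1-\nu/Z}$, and extend the sum to all $\nu$. By \eqref{off} and \eqref{diag},
$$
R^2Z^2T^{-2k}\ll Z\big(RZ(\log Z)^N+R^2Y^{C_1}Z^{3/4}\big).
$$
Since $Y^{C_1}Z^{-1/4}\le1/Y$, the last term can be absorbed into the left side. Hence $R\ll T^{2k}(\log Y)^N$, and summing over $J$ proves the lemma.
\end{proof}

\begin{lemma}\label{SW}
Fix $A_2>0$. If $Y$ is large, every exceptional $\chi$ has $r(\chi)>(\log Y)^{A_2}$.
\end{lemma}
\begin{proof}
Otherwise $K=K_\chi$ has discriminant $|d_K|\le(\log Y)^{O(1)}$. We use \cite[Theorem 1.3]{LO}. For $x\ge\exp(10N\log^2|d_K|)$, it states that the number of primes $p\le x$ with Frobenius in a given class $\mathcal C$ is
$$
\frac{\#\mathcal C}{[K:\QQ]}\,\mathrm{li}(x)+O\big(x^\rho+xe^{-c\sqrt{\log x}}\big).
$$
Here $c>0$ depends only on $N$, and $\rho$ is the exceptional simple real zero of $\zeta_K$, if there is one. By \cite[Theorem 3]{Sta}, such a zero comes from a quadratic subfield. Siegel's theorem then gives $1-\rho\gg(\log Y)^{-1/2}$. As $\chi$ has mean zero, $\sum_{p\in I}\lambda_\chi(p)\ll Ye^{-c'\sqrt{\log Y}}$ for every $I$, with $c'>0$. So $\chi$ is not exceptional.
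\end{proof}

If $\XX(m,N)$ contains no exceptional character, then $\EE(m,Y)\le Y/T+O(1)$. These $m$ contribute $O(Y(\log Y)/T)$ to the sum in Proposition~\ref{large}. Every other $m$ is divisible by $r(\chi)$ for some exceptional $\chi$. By Lemmas~\ref{few} and~\ref{SW}, such $m$ contribute
$$
\ll Y\log Y\sum_{\chi\text{ exceptional}}\frac1{r(\chi)}\ll Y(\log Y)^{1+A_1-A_2}.
$$
Taking $A_2=A+A_1+1$ completes the proof. \qed

\section{Proof of Theorem \ref{T1}}
For $p\equiv q\equiv1\bmod4$, we have $r_4(dpq)=2$ exactly when $p\equiv q\equiv1\bmod8$ and $p$ is a square modulo $q$ \cite[Proposition 1]{Mil}. This says that $(p,q)$ has the trivial type $\tau$. Since $\#G_0=4$ and $\#G_1=8$, the formula for $S_d(X)$ in the introduction follows from \eqref{all}. The spaces attached to $\tau$ are as follows.
$$
\begin{array}{c|ccc}
d&V'&W'&U_1\\ \hline
-4&\langle-1,p\rangle&\langle2,p\rangle&\langle p\rangle\\
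-8&\langle-2,p\rangle&\langle2,p\rangle&\langle p\rangle\\
8&\langle2,p\rangle&\langle2,p,-1\rangle&\langle2,p\rangle
\end{array}
$$
If $d<0$, then $\Lambda_1=\Lambda_0=0$, and (i) follows from Theorem~\ref{T3}.

Let $d=8$. Then $\Lambda_0=0$ and $\Lambda_1=\{0,c_0\}$, where $c_0=2\otimes p+p\otimes2$. By (R3) for the discriminant $8p$, we have $[2,p,-2p]=0$. So \eqref{alt} and (R1) give
$$B_\bp(c_0)=[2,p,2p]=[-1,2,p].$$
The field $F_{-1,2}$ is $\QQ(\zeta_8,\sqrt{1+i})$, and $p$ splits completely in it exactly when $p$ is represented by $x^2+32y^2$ \cite{BC}. Hence $(-1)^{B_\bp(c_0)}=\ve(p)$. By \eqref{osc} and \eqref{fourier},
$$
\#\{\bp\in\PP_\tau(X):B_\bp=\beta\}=\frac{S_8(X)+(-1)^{\beta(c_0)}\Sigma(c_0)}{64}+O\Big(\frac X{(\log X)^2}\Big).
$$

In the bases listed above, $\beta$ is a $2\times3$ matrix and $\beta(c_0)=\beta_{12}+\beta_{21}$. A matrix of rank one has the form $(x_iy_j)$ with $x,y\ne0$. For each of the three choices of $x$, the form $x_1y_2+x_2y_1$ vanishes at three of the seven choices of $y$. So the sum of $(-1)^{\beta(c_0)}$ over the matrices of rank one is $-3$. The sum for rank zero is $1$. The sum over all matrices is $0$, so the sum for rank two is $2$. Therefore
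$$
S_{8,s}(X)=P_1(2,s)S_8(X)+\frac{\gamma_s}{64}\Sigma(c_0)+O\Big(\frac X{(\log X)^2}\Big).
$$

It remains to evaluate $\Sigma(c_0)$. By \eqref{top} and the prime number theorem,
\begin{align*}
\Sigma(c_0)&=\frac18\sum_{\substack{p\le\sqrt X\\p\equiv1\bmod8}}\ve(p)\big(\pi(X/p)-\pi(p)\big)+O\Big(\frac X{(\log X)^2}\Big)\\
&=\frac X8\sum_{\substack{p\le\sqrt X\\p\equiv1\bmod8}}\frac{\ve(p)}p\Big(\frac1{\log(X/p)}+\frac1{\log^2(X/p)}\Big)+O\Big(\frac X{(\log X)^2}\Big).
\end{align*}
The \v{C}ebotarev Density Theorem for $F_{-1,2}$ shows that the sum of $\ve(p)/p$ over $p\le y$ is $\kappa+O((\log y)^{-3})$. Partial summation now gives
$$\Sigma(c_0)=\frac{\kappa X}{8\log X}+O\Big(\frac X{(\log X)^2}\Big).$$
This proves the formula in (ii). The inequality $\kappa<0$ is proved in Appendix~\ref{app}. \qed

\section{Proof of Theorem \ref{T2}(ii)}
Put $\LL=\log\log X$, and let implied constants depend on $d$, $n$ and $A$. The Selberg--Delange method \cite[\S7.4]{MV}, applied to squarefree integers prime to $2d$, gives
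\begin{equation}\label{SS}
\#\PP_t(X)\asymp\frac{X\LL^{t-1}}{(t-1)!\log X}\qquad(1\le t\le A\LL).
\end{equation}
In particular, $\#\PP_t(X)\gg X(\log X)^{-O(1)}$. Fix $\theta\in(0,1/2)$. We call a quantity \emph{negligible} if it is $O_{\theta,A'}(X(\log X)^{-A'})$ for every $A'$. Since $2^t\le(\log X)^A$, multiplication by $2^t$ preserves this property.

We will show that, for $2\le t\le A\LL$ and up to a negligible error,
\begin{equation}\label{goal}
R_t(X)\ll\big(\theta+\theta^{-1}(4/5)^t\big)\#\PP_t(X).
\end{equation}
This suffices. Choosing $\theta$ small and then $t_0$ large handles $t>t_0$, and part (i) handles $t\le t_0$.

\subsection{The largest prime}
We first discard the tuples with $p_t\le X^\theta$. Apart from $O(X^{1/2})$ of them, they satisfy $\sum_i\log p_i\ge\frac12\log X$. By \eqref{SS}, their number is
$$
\ll X^{1/2}+\frac1{\log X}\sum_{p\le X^\theta}\#\PP_{t-1}(X/p)\log p\ll X^{1/2}+\theta\,\#\PP_t(X).
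$$
From now on $p_t>X^\theta$ and $m=p_1\cdots p_{t-1}$. Take $N=2\cdot8^n$, and let $Y$ run over the powers of $2$ in $[X^\theta/2,X]$. Proposition~\ref{large} with $C=2/\theta$ shows that
\begin{equation}\label{negl}
\sum_Y\sum_{m\le X/Y}\EE(m,Y)\quad\text{is negligible.}
\end{equation}

For each $m$ there are $O(2^t)$ choices of $\tau_t$, and each choice determines $\tau$. Suppose that $\tau$ has invariants $e$ and $n$. By Fourier inversion on the space of bilinear maps,
$$
\mathbf 1(r_8(D)=s)-P_e(n,s)=\sum_{0\ne c\in\Lambda_t}w_c(-1)^{B_\bp(c)},
$$
where the $O(1)$ coefficients $w_c$ depend only on $\tau$ and satisfy $|w_c|\le1$. By Proposition~\ref{algebra} and \eqref{negl}, the terms of level $t$ make a negligible contribution to $R_t(X)$. Other terms are present only if $U_{t-1}$ is nontrivial. It remains to count the tuples for which this happens.

\subsection{Tuples with $U_{t-1}$ nontrivial}
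Let $1\neq a\in U_{t-1}$, represented by a positive squarefree integer. Write $a=a_0a_1$ and $m=a_1b$, where $a_0\mid2d$. The primes dividing $a_1$ are $1\bmod4$. Since $a\in V$, we have $(\frac a\ell)=1$ for each prime $\ell\mid b$. For the same reason, $m$ and $a$ determine $(\frac{p_t}\ell)$ for each prime $\ell\mid a_1$.

The indicator function of these last conditions is $2^{-\omega(a_1)}$ plus an $(m,2)$-oscillating function. There are $O(2^t)$ choices of $a$ for each $m$, and $\pi(X/m)\ll X/(\theta m\log X)$. By \eqref{negl}, the number of tuples in question is therefore, up to a negligible error,
\begin{equation}\label{count}
\ll\frac X{\theta\log X}\sum_{a_0,a_1,b}\frac{2^{-\omega(a_1)}}{a_1b}.
\end{equation}
Here $a_1,b\le X$ are squarefree, $\omega(a_1)+\omega(b)=t-1$ and $a=a_0a_1>1$. The primes dividing $a_1$ are $1\bmod4$, and those dividing $b$ split in $\QQ(\sqrt a)$.

Put $Z=\exp((\log X)^{1/10})$. We claim that, for every $A'$,
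\begin{equation}\label{claim}
\sum_{\substack{1<a\le2|d|X\\a\text{ squarefree}}}\frac1a\Big|\sum_{Z<\ell\le X}\Big(\frac a\ell\Big)\frac1\ell\Big|\ll_{A'}(\log X)^{-A'},
\end{equation}
where $\ell$ runs over primes. Split the range of $\ell$ into $O(\log X)$ intervals $I\subset(Y,2Y]$ with $Y\ge Z$. For $a\le Y^3$, the required bound follows from Proposition~\ref{large} and partial summation. For $x\ge Y^3$, expanding the square and using the periodicity of the Jacobi symbol gives
$$
\sum_{x<a\le2x}\Big|\sum_{\ell\in I}\Big(\frac a\ell\Big)\frac1\ell\Big|^2\ll\frac xY+Y^2\ll\frac xY.
$$
By the Cauchy--Schwarz inequality, the $a>Y^3$ thus contribute $O(Y^{-1/2}\log X)$ for each $I$. This proves \eqref{claim}.

It follows that the $a$ for which the inner sum in \eqref{claim} exceeds $1$ in absolute value make a negligible contribution to \eqref{count}. For the other $a$,
$$
\sum_{\ell\le X,\ (\frac a\ell)=1}\frac1\ell\le\frac\LL{10}+\frac12\cdot\frac{9\LL}{10}+O(1)=\frac{11}{20}\LL+O(1).
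$$
The sum of $1/(2\ell)$ over the primes $\ell\le X$ with $\ell\equiv1\bmod4$ is $\LL/4+O(1)$. So these $a$ contribute to the sum in \eqref{count} an amount
$$
\ll\sum_{i+k=t-1}\frac{(\frac14\LL+O(1))^i}{i!}\cdot\frac{(\frac{11}{20}\LL+O(1))^k}{k!}\ll\Big(\frac45\Big)^t\frac{\LL^{t-1}}{(t-1)!}.
$$
Together with \eqref{SS}, this proves \eqref{goal}. \qed

\begin{thebibliography}{99}
\bibitem{BC} P. Barrucand and H. Cohn, \emph{Note on primes of type $x^2+32y^2$, class number, and residuacity}, J. Reine Angew. Math. 238 (1969).
\bibitem{CKMP} S. Chan, P. Koymans, D. Milovic and C. Pagano, \emph{The $8$-rank of the narrow class group and the negative Pell equation}, Forum Math. Sigma 10 (2022); arXiv:1908.01752.
\bibitem{CL} H. Cohen and H. W. Lenstra, Jr., \emph{Heuristics on class groups of number fields}, in Lecture Notes in Math. 1068, Springer, 1984.
\bibitem{Cor} J. Corsman, \emph{R\'edei symbols and governing fields}, Ph.D. thesis, McMaster University, 2007.
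\bibitem{DK} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. 139 (2000).
\bibitem{FK} \'E. Fouvry and J. Kl\"uners, \emph{On the $4$-rank of class groups of quadratic number fields}, Invent. Math. 167 (2007).
\bibitem{G1} F. Gerth III, \emph{The $4$-class ranks of quadratic fields}, Invent. Math. 77 (1984).
\bibitem{G2} F. Gerth III, \emph{Extension of conjectures of Cohen and Lenstra}, Exposition. Math. 5 (1987).
\bibitem{JY} H. Jung and Q. Yue, \emph{$8$-ranks of class groups of imaginary quadratic number fields and their densities}, J. Korean Math. Soc. 48 (2011).
\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic Number Fields, Academic Press, 1977.
\bibitem{LTZ} R. J. Lemke Oliver, J. Thorner and A. Zaman, \emph{An approximate form of Artin's holomorphy conjecture and non-vanishing of $L$-functions}, arXiv:2012.14422.
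\bibitem{Lu} Q. Lu, \emph{$8$-rank of the class group and isotropy index}, Sci. China Math. 58 (2015).
\bibitem{Mil} D. Milovic, \emph{On the $8$-rank of narrow class groups of $\QQ(\sqrt{-4pq})$, $\QQ(\sqrt{-8pq})$, and $\QQ(\sqrt{8pq})$}, arXiv:1512.08034.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I}, Cambridge University Press, 2007.
\bibitem{Mor} P. Morton, \emph{Density results for the $2$-classgroups of imaginary quadratic fields}, J. Reine Angew. Math. 332 (1982).
\bibitem{Sm1} A. Smith, \emph{Governing fields and statistics for $4$-Selmer groups and $8$-class groups}, arXiv:1607.07860.
\bibitem{Sm2} A. Smith, \emph{$2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture}, arXiv:1702.02325.
\bibitem{Sta} H. M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. 23 (1974).
\bibitem{Ste1} P. Stevenhagen, \emph{Ray class groups and governing fields}, Publ. Math. Fac. Sci. Besan\c{c}on, 1989.
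\bibitem{Ste2} P. Stevenhagen, \emph{Redei reciprocity, governing fields and negative Pell}, Math. Proc. Cambridge Philos. Soc. 172 (2022); arXiv:1806.06250.
\bibitem{TZ} J. Thorner and A. Zaman, \emph{A zero density estimate for Dedekind zeta functions}, arXiv:1909.01338.
\end{thebibliography}

\appendix
\section{The Sign of $\kappa$}\label{app}
The rule $\psi((x+v\sqrt{-2}))=i^{xv}$ defines a character on the ideals of odd norm in $\ZZ[\sqrt{-2}]$. The Euler factor of $L(s,\psi)$ at an odd prime $p$ is
\begin{align*}
&(1-\ve(p)p^{-s})^{-2}&&\text{if }p\equiv1\bmod8,\\
&(1+p^{-2s})^{-1}&&\text{if }p\equiv3\bmod8,\\
&(1-p^{-2s})^{-1}&&\text{if }p\equiv5,7\bmod8.
\end{align*}
Since $-\log(1-x)\ge x$ for $|x|<1$, we obtain
$$
2\kappa\le\log L(1,\psi)+\sum_{p\equiv3\bmod8}\frac1{p^2}-\frac1{25}-\frac1{49}<\log L(1,\psi)+0.071.
$$
Here we bounded the sum over $p$ by $\frac19+\frac1{121}+\frac1{88}$.

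In the theta series of $\psi$, the terms with $v$ odd cancel. By Gauss's identities for $\eta(2z)^2/\eta(z)$ and $\eta(z)^2/\eta(2z)$, this series is
$$
\Theta(z)=\sum_{x>0\text{ odd}}\ \sum_{y\in\ZZ}(-1)^ye^{2\pi i(x^2+8y^2)z}=\eta(8z)\eta(16z).
$$
Hence, for $y>0$,
$$0<\Theta(iy)<e^{-2\pi y}\qquad\text{and}\qquad\Theta\Big(\frac i{128y}\Big)=\sqrt{128}\,y\,\Theta(iy).$$
Put $u_0=2\pi/\sqrt{128}=0.5553\ldots$. Splitting the Mellin integral at $y=1/\sqrt{128}$ gives
$$
L(1,\psi)=2\pi\int_0^\infty\Theta(iy)\,dy<\int_{u_0}^\infty e^{-u}\Big(1+\frac{u_0}u\Big)du .
$$
The function $e^{-w}$ is at most $1$ and has integral $1$ on $(0,\infty)$, and $1/(u_0+w)$ is decreasing. Therefore
$$\int_0^\infty\frac{e^{-w}}{u_0+w}\,dw\le\int_0^1\frac{dw}{u_0+w},$$
and so
$$
L(1,\psi)<e^{-u_0}\big(1+u_0\log(1+1/u_0)\big)<0.91.
$$
As $\log0.91<-0.094$, we conclude that $\kappa<0$.

\end{document}
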